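\documentclass[english,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=23 true cm, totalwidth=15 true cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\I{{\mathbb I}}
\def\de{\delta}
\def\s{\sigma}
\def\ds{{\delta\sigma}}
\def\idb{\mathfrak{b}}
\def\Gl{\operatorname{Gl}}
\def\Aut{\operatorname{Aut}}
\def\Wr{\operatorname{Wr}}
\def\wrd{\operatorname{wr}}
\def\sgal{\sigma\text{-}\operatorname{Gal}}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{A short proof of the $\s$-Galois correspondence\\ for linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
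\maketitle

\begin{abstract}
Di Vizio, Hardouin and Wibmer have shown that the intermediate fields of a $\s$-Picard-Vessiot extension correspond bijectively to the $\s$-closed subgroups of its $\s$-Galois group. We prove this theorem, in the same generality, by linear algebra. The proof uses no Hopf algebras, corings or quotient schemes, and no result of Picard-Vessiot theory. We also give a direct proof of the second fundamental theorem.
\end{abstract}

\section*{Introduction}

An example from \cite[Examples 2.10 and 4.5]{DVHW} shows what is at stake. Consider $K=\C(x)$ with the derivation $\de=\frac{d}{dx}$ and the shift $\s\colon f(x)\mapsto f(x+1)$. The solution $\sqrt{x}$ of $\de(y)=\frac{1}{2x}y$ and its transforms generate the field
$$L=K(\sqrt{x},\sqrt{x+1},\ldots).$$
Only two automorphisms of $L|K$ commute with $\de$ and $\s$. Yet infinitely many intermediate fields are stable under both operators, for instance the fields $K(\sqrt{x+i},\sqrt{x+i+1},\ldots)$. A Galois correspondence must therefore use automorphisms with coefficients in arbitrary difference algebras. The main theorem of Di Vizio, Hardouin and Wibmer says that this is enough.

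\begin{mainthm}[{\cite[Theorem 3.2]{DVHW}}]
Let $L|K$ be a $\s$-Picard-Vessiot extension with $\s$-Galois group $G$. The maps $M\mapsto\sgal(L|M)$ and $H\mapsto L^H$ are mutually inverse, inclusion reversing bijections between the intermediate $\ds$-fields of $L|K$ and the $\s$-closed subgroups of $G$.
\end{mainthm}

Here the $\s$-field of $\de$-constants is arbitrary, $\s$ need not be surjective, and $\s$ need not be injective on the coordinate ring of $H$.

\medskip

The proof in \cite{DVHW} has several layers. The $\de$-simplicity of the solution ring $R$ is imported from classical Picard-Vessiot theory. It is used to represent $G$ by the algebra $k\{G\}$ of constants of $R\otimes_KR$. Next, the ideals of $k\{G\}$ are matched with the $\de$-ideals of $R\otimes_KR$ and of $L\otimes_KL$, and both maps of the theorem are translated into this language. The bijection itself is then quoted from Takeuchi's Hopf algebraic theory (\cite{Tak89}, \cite[Theorem 2.6]{AMT}), which rests on Sweedler's correspondence between intermediate fields and coideals of the coring $L\otimes_KL$ (\cite{Swe}). Without $\s$, there are also proofs for arbitrary constants by quotient schemes and descent (\cite{Dyc}), by reduction to algebraically closed constants (\cite{CHS}) and by categorical Galois theory (\cite{NT}).

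The proof given here needs none of this. Let $Y$ be a fundamental solution matrix. Given an invertible matrix $T$, evaluate all monomials at $T$, select an $L$-basis among the values, and express the remaining values in this basis. We look at the resulting coefficients in two cases.
\begin{itemize}
\item If $T=Y^{-1}\otimes Y\in\Gl_n(L\otimes_ML)$, one differentiation shows that they are constants. This yields the equations of $\sgal(L|M)$ and shows that its invariants are $M$.
\item If $T=Yu$, where $u$ is the universal point of $H$, one substitution $u\mapsto h^{-1}u$ shows that they are invariant under $H$. This yields $\sgal(L|L^H)=H$.
\end{itemize}
The second computation also provides explicit generators of $L^H$.

\medskip

The ingredients are old. Comparing a linear relation with its conjugates is Artin's method (\cite{Art}), and our coefficients are those by which Weil constructs fields of definition (\cite[Chapter I]{Wei}). The closest earlier argument is the one in Kaplansky's account \cite[Chapter V]{Kap} of Kolchin's theory \cite{Kol}. There a shortest polynomial vanishing on the coset $YH$ is shown to have invariant coefficients, for algebraically closed constants and a group of field automorphisms. Sweedler's theorem is proved by a similar linear independence argument inside a coring. The matrix $Y^{-1}\otimes Y$ is standard (\cite{Tak89}, \cite{Dyc}), and the functorial notion of invariance is that of \cite{Dyc} and \cite{Mau}. The contribution of this note is to run Kaplansky's argument directly on the functor of points, and to see that the layers described above then become unnecessary.

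\medskip

In Section \ref{sec:group} we recall the definitions and find the equations of the $\s$-Galois group. In Section \ref{sec:corr} we prove the theorem. These two sections rely on no outside result. Section \ref{sec:normal} is a complement on normal subgroups, where we reprove \cite[Theorem 3.3]{DVHW}. There Wronskians replace the classical second fundamental theorem and the theory of quotients of \cite{Tak72}.

\section{$\s$-Picard-Vessiot extensions and their $\s$-Galois groups}\label{sec:group}

This section fixes the setting, which is that of \cite{DVHW}, and describes the $\s$-Galois group by equations.

\subsection{Definitions}

Rings are commutative and contain $\mathbb{Q}$. A \emph{$\s$-ring} is a ring with an endomorphism $\s$. A \emph{$\ds$-ring} also carries a derivation $\de$ with $\de\s=\hslash\s\de$, where $\hslash$ is a fixed unit with $\de(\hslash)=0$.

Throughout, $L|K$ is a \emph{$\s$-Picard-Vessiot extension} for $\de(y)=Ay$, with $A\in K^{n\times n}$. This means that $L|K$ is an extension of $\ds$-fields with the same $\de$-constants $k:=K^\de=L^\de$, and that $L$ is generated over $K$ by the entries of $Y,\s(Y),\ldots$ for some $Y\in\Gl_n(L)$ with $\de(Y)=AY$. By the commutation rule,
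\begin{equation}\label{eq:Ai}
\de(\s^i(Y))=A_i\,\s^i(Y),\qquad\text{where } A_0=A,\quad A_{i+1}=\hslash\s(A_i).
\end{equation}
Recall that $\de(Y_1^{-1}Y_2)=0$ whenever $Y_1,Y_2$ are invertible solutions of the same system.

Unadorned tensor products are over $k$. The letter $S$ denotes a $k$-$\s$-algebra, on which $\de$ acts as zero. The letter $M$ denotes an intermediate $\ds$-field of $L|K$. Braces $\{\,\}_\s$ indicate generation as a $\s$-algebra. We set
$$R_M=M\{Y,\tfrac{1}{\det Y}\}_\s\subset L,\qquad R=R_K,\qquad P=k\{X,\tfrac{1}{\det X}\}_\s,$$
where $X$ is an $n\times n$ matrix of $\s$-indeterminates. An element of $L\otimes P$ can be evaluated at any invertible matrix over an $L$-$\s$-algebra.

A subgroup functor $H$ of $S\mapsto\Gl_n(S)$ is \emph{$\s$-closed} if it is the zero set of a $\s$-ideal $\I(H)$ of $P$. Its coordinate ring is $k\{H\}=P/\I(H)$, and its \emph{universal point} $u\in H(k\{H\})$ is the class of $X$. Every $h\in H(S)$ is the image of $u$ under a morphism $k\{H\}\to S$. So an element of $L\otimes P$ that vanishes at $Yu$ vanishes at every $Yh$.

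The \emph{$\s$-Galois group} $G_M=\sgal(L|M)$ is the functor
$$G_M(S)=\Aut^\ds(R_M\otimes S\,|\,M\otimes S),$$
and we write $G=G_K$. Since $(R_M\otimes S)^\de=S$, such an automorphism sends $Y$ to $Yg$ for some $g\in\Gl_n(S)$. It is determined by $g$, and we call it $\tau_g$. We have $\tau_g\tau_{g'}=\tau_{gg'}$, so we may regard $G_M$ as a subgroup functor of $\Gl_n$.

The non-zero elements of $R$ are non-zero divisors in $R\otimes S$. Hence the total quotient ring of $R\otimes S$ contains $L\otimes S$, and for $g\in G(S)$ the automorphism $\tau_g$ extends to this total quotient ring. An element $a=r/s\in L$, with $r,s\in R$, is \emph{invariant under $g$} if the extension fixes it, i.e., if
\begin{equation}\label{eq:inv}
\tau_g(r)\,s=r\,\tau_g(s).
\end{equation}
For a subgroup functor $H$ of $G$, we let $L^H$ be the set of elements invariant under $H(S)$ for all $S$.

\begin{lemma}\label{lemma:formal}
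\begin{enumerate}
\item $L^H$ is an intermediate $\ds$-field of $L|K$.
\item $G_M(S)$ consists of those $g\in G(S)$ under which all elements of $M$ are invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The extension of $\tau_g$ is a $K$-algebra automorphism, and it commutes with $\de$ by the quotient rule. So $L^H$ is a $\de$-field containing $K$. Applying $\s$ to (\ref{eq:inv}) shows that it is stable under $\s$.

(ii) If $g\in G_M(S)$, then $\tau_g$ and $\tau_{g^{-1}}$ preserve $R\otimes S$, so $g\in G(S)$. For $a=r/s\in M$ we have $\tau_g(r)=a\tau_g(s)$, which gives (\ref{eq:inv}). Conversely, let $g\in G(S)$ fix $M$. The ring $R_M\otimes S$ is generated by $M$ and $R\otimes S$. So the extension of $\tau_g$ restricts to an automorphism of it that commutes with $\de$ and $\s$.
\end{proof}

\subsection{Basic relations}

Let $(v_i)_{i\in I}$ be a family in an $L$-vector space, and choose a maximal linearly independent subfamily $(v_j)_{j\in J}$. We call the finite expansions
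\begin{equation}\label{eq:basic}
v_i=\sum_{j\in J}a_{ij}v_j\qquad(i\notin J,\ a_{ij}\in L)
\end{equation}
the \emph{basic relations} of the family.

\begin{lemma}\label{lemma:basic}
\begin{enumerate}
\item Every linear relation among the $v_i$ is an $L$-linear combination of basic relations.
\item If the $v_i$ are $\de$-constants of an $L$-$\de$-algebra, then all $a_{ij}$ lie in $k$. In particular, $\de$-constants that are linearly independent over $k$ are linearly independent over $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Subtracting multiples of basic relations leaves a relation among the $v_j$, $j\in J$, which must be trivial. (ii) Differentiating (\ref{eq:basic}) gives $\sum_j\de(a_{ij})v_j=0$, so $\de(a_{ij})=0$.
\end{proof}

Fix a $k$-basis $(e_i)_{i\in I}$ of $P$, for example one consisting of monomials. Let $T$ be an invertible $n\times n$ matrix over an $L$-$\s$-algebra. By the \emph{basic relations of $T$} we mean the elements
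$$e_i-\sum_{j\in J}a_{ij}e_j\in L\otimes P$$
that come from the family $v_i=e_i(T)$. By Lemma \ref{lemma:basic} (i), they span the $L$-vector space of all $p\in L\otimes P$ with $p(T)=0$.

\subsection{The equations of the $\s$-Galois group}

The operators $\de$ and $\s$ act on $L\otimes_ML$ in the usual way. We view this ring as an $L$-algebra through the left factor, and set
$$Z_M=(Y\otimes1)^{-1}(1\otimes Y)\in\Gl_n(L\otimes_ML).$$
By (\ref{eq:Ai}) every $\s^i(Z_M)$ is constant. So $f(Z_M)$ is a $\de$-constant for every $f\in P$.

\begin{prop}\label{prop:equations}
For $g\in\Gl_n(S)$ the following statements are equivalent.
\begin{enumerate}
\item $g\in G_M(S)$.
\item $p(Yg)=0$ for every $p\in M\otimes P$ with $p(Y)=0$.
\item $f(g)=0$ for every $f\in P$ with $f(Z_M)=0$.
\end{enumerate}
Thus $G_M$ is $\s$-closed, with coordinate ring $k\{Z_M,\frac{1}{\det Z_M}\}_\s\subset L\otimes_ML$ and universal point $Z_M$.
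\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii): We have $p(Yg)=\tau_g(p(Y))$.

(ii)$\Rightarrow$(iii): Write $f(Y^{-1}X)=\sum b_lp_l$, with $p_l\in M\otimes P$ and with $b_l\in L$ linearly independent over $M$. Evaluating at $1\otimes Y$ gives $0=f(Z_M)=\sum b_l\otimes p_l(Y)$. So all $p_l(Y)$ vanish, and $f(g)=\sum b_lp_l(Yg)=0$.

(iii)$\Rightarrow$(i): Let $p\in M\otimes P$ with $p(Y)=0$. The value of $p(YX)\in L\otimes P$ at $Z_M$ is $1\otimes p(Y)=0$. So $p(YX)$ is an $L$-linear combination of basic relations of $Z_M$. These lie in $P$ by Lemma \ref{lemma:basic} (ii), and so they vanish at $g$. Hence $p(Yg)=0$.

Therefore $Y\mapsto Yg$ defines an endomorphism of the $M\otimes S$-$\s$-algebra $R_M\otimes S$. It commutes with $\de$, because $\s^i(Y)$ and its image $\s^i(Y)\s^i(g)$ solve the same system (\ref{eq:Ai}). Exchanging the factors of $L\otimes_ML$ turns $Z_M$ into $Z_M^{-1}$. So $f(Z_M)=0$ implies $f(Z_M^{-1})=0$, which shows that $g^{-1}$ also satisfies (iii). The endomorphism $Y\mapsto Yg^{-1}$ is the required inverse.
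\end{proof}

In particular, the $\s$-closed subgroups of $G$ are the $\s$-closed subgroups of $\Gl_n$ contained in $G$, and $G_M$ is one of them.

\section{The $\s$-Galois correspondence}\label{sec:corr}

We now apply the construction of basic relations to the generic point of a coset $YH$.

\begin{lemma}\label{lemma:key}
Let $H$ be a $\s$-closed subgroup of $G$ with universal point $u$. Then the basic relations of $Yu\in\Gl_n(L\otimes k\{H\})$ have coefficients in $L^H$.
\end{lemma}
\begin{proof}
Let $e_i-\sum_ja_je_j$ be a basic relation. Write $a_j=r_j/s$ with $r_j,s\in R$ and a common denominator $s\neq0$. Let $h\in H(S)$, and regard $h$ and $u$ as points of $H$ over $S'=S\otimes k\{H\}$. Then $h^{-1}u\in H(S')$, so the relation vanishes at $Yh^{-1}u$:
$$s\,e_i(Yh^{-1}u)=\sum_jr_j\,e_j(Yh^{-1}u)\quad\text{in }R\otimes S'.$$
Apply $\tau_h$, which fixes $S'$, commutes with $\s$ and sends $Y$ to $Yh$. We obtain
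$$\tau_h(s)\,e_i(Yu)=\sum_j\tau_h(r_j)\,e_j(Yu).$$
The left hand side equals $\sum_j\tau_h(s)a_j\,e_j(Yu)$. The $e_j(Yu)$, $j\in J$, are linearly independent over $L$ in $L\otimes k\{H\}$, hence over $L\otimes S$ in $L\otimes S'$. Therefore $\tau_h(r_j)=a_j\tau_h(s)$, i.e., $a_j$ is invariant under $h$.
\end{proof}

\begin{thm}[$\s$-Galois correspondence]\label{thm:main}
The maps $M\mapsto G_M=\sgal(L|M)$ and $H\mapsto L^H$ are mutually inverse, inclusion reversing bijections between the intermediate $\ds$-fields of $L|K$ and the $\s$-closed subgroups of $G$.
\end{thm}
\begin{proof}
By Lemma \ref{lemma:formal} and Proposition \ref{prop:equations}, both maps are well defined and reverse inclusions, and we have $M\subset L^{G_M}$ and $H\subset G_{L^H}$. It remains to prove the opposite inclusions.

Let $a=r/s\in L^{G_M}$ and $Z=Z_M$. The morphism of $K$-$\s$-algebras
$$\mu\colon R\otimes k\{G_M\}\to L\otimes_ML,\qquad b\otimes c\mapsto(b\otimes1)c$$
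sends $\tau_Z(Y)=YZ$ to $1\otimes Y$. So it sends $\tau_Z(b)$ to $1\otimes b$ for all $b\in R$. Applying $\mu$ to $\tau_Z(r)s=r\tau_Z(s)$ gives $s\otimes r=r\otimes s$ in $L\otimes_ML$. Thus $r$ and $s$ are linearly dependent over $M$, and $a\in M$.

Now let $M=L^H$ and $g\in G_M(S)$. The basic relations of $Yu$ lie in $M\otimes P$ by Lemma \ref{lemma:key}, and they vanish at $Y$ since $1\in H(k)$. By Proposition \ref{prop:equations} (ii) they vanish at $Yg$. For $f\in\I(H)$, the element $f(Y^{-1}X)$ vanishes at $Yu$, so it is an $L$-linear combination of these relations. Evaluating it at $Yg$ gives $f(g)=0$. Hence $g\in H(S)$.
\end{proof}

\begin{cor}
The field $L^H$ is generated over $K$ by the coefficients of the basic relations of $Yu$.
\end{cor}
\begin{proof}
Let $N\subset L^H$ be the field they generate. Let $a=p(Y)/q(Y)\in L^H$, with $p,q\in K\otimes P$. Invariance under $u$ says that $p-aq$ vanishes at $Yu$, so it is an $L$-linear combination of basic relations. Suppose $a\notin N$. Apply to the coefficients an $N$-linear map $L\to N$ with $1\mapsto0$ and $a\mapsto-1$. This expresses $q$ as a combination of basic relations, so $q(Y)=0$, a contradiction.
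\end{proof}

\begin{exa}
In the example of the introduction, take $Y=\sqrt{x}$ and $H(S)=\{g\in S^\times\,|\ g^2=1,\ \s(g)=1\}$. Let the $e_i$ be the Laurent monomials in $X,\s(X),\ldots$. The values of $1$ and $X$ at $Yu$ form a basis of $L\otimes k\{H\}$. The basic relations include $X^2-x$ and $\s^i(X)-\sqrt{x+i}$ for $i\geq1$, and all other coefficients are Laurent monomials in $x$ and these roots. So $L^H=K(\sqrt{x+1},\sqrt{x+2},\ldots)$, although $H$ has only the trivial point over every $\s$-field.
\end{exa}

\section{Normal subgroups}\label{sec:normal}

In this section we deduce the second fundamental theorem. Two outside results are used.
\begin{itemize}
\item Elements of a $\de$-field that are linearly independent over its constants have non-zero Wronskian (\cite[Lemma 1.12]{vdPS}).
\item If an extension of $\s$-fields is finitely $\s$-generated, then so is every subextension (\cite[Theorem 4.4.1]{Lev}). This is also used in \cite{DVHW}.
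\end{itemize}
From now on $Z=Z_K$, so that $k\{G\}\subset R\otimes_KR$. The map
\begin{equation}\label{eq:torsor}
\mu\colon R\otimes k\{G\}\longrightarrow R\otimes_KR
\end{equation}
is injective by Lemma \ref{lemma:basic} (ii), and surjective because $1\otimes Y=(Y\otimes1)Z$. Exchanging the factors preserves $k\{G\}$. So we also have $R\otimes_KR=k\{G\}\otimes R$, with $R$ now the right factor.

The next two lemmas are well known (cf.\ \cite[Proposition 1.5]{DVHW} and \cite[Corollary 1.38]{vdPS}). We prove them to keep the argument self-contained. Call $a\in L$ \emph{$\de$-finite} if $a,\de(a),\ldots$ span a finite dimensional $K$-vector space.

\begin{lemma}\label{lemma:finite}
The only $\de$-ideals of $R$ are $0$ and $R$, and $R$ is the set of $\de$-finite elements of $L$.
\end{lemma}
\begin{proof}
Let $\idb\neq R$ be a $\de$-ideal. Then $k\{G\}$ embeds into $k\{G\}\otimes(R/\idb)=R\otimes_K(R/\idb)\subset L\otimes_K(R/\idb)$. By Lemma \ref{lemma:basic} (ii), the map $L\otimes_KR=L\otimes k\{G\}\to L\otimes_K(R/\idb)$ is injective. So $\idb=0$.

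The $\de$-finite elements form a $K$-algebra, which contains the generators of $R$ by (\ref{eq:Ai}). Conversely, if $U\subset L$ is a finite dimensional $\de$-stable $K$-subspace, then $\{r\in R\,|\ rU\subset R\}$ is a non-zero $\de$-ideal. So $U\subset R$.
\end{proof}

A $k$-subspace $V$ of $R$ is \emph{$H$-stable} if $\tau_h(V)\subset V\otimes S$ for all $S$ and all $h\in H(S)$. For a non-zero $r\in R$, write
\begin{equation}\label{eq:coefficients}
\tau_Z(r)=\sum_{j=1}^mv_j\otimes c_j\in R\otimes k\{G\}
\end{equation}
with $m$ minimal. Then the $v_j$, and also the $c_j$, are linearly independent over $k$. Let $V(r)$ be the $k$-span of the $v_j$. By specialization, $\tau_g(r)=\sum v_j\otimes c_j(g)$ for every $g\in G(S)$. In particular $r\in V(r)$.

\begin{lemma}\label{lemma:orbit}
The space $V(r)$ is $G$-stable. If $H$ is normal in $G$ and $r\in L^H$, then $V(r)\subset L^H$.
\end{lemma}
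\begin{proof}
For $g\in G(S)$ we have $\sum\tau_g(v_j)\otimes c_j=\tau_{gZ}(r)\in V(r)\otimes S\otimes k\{G\}$. So $\tau_g(v_j)\in V(r)\otimes S$. In the second situation, if $g\in H(S)$, then $\tau_{gZ}(r)=\tau_Z\tau_{Z^{-1}gZ}(r)=\tau_Z(r)$. So $\tau_g(v_j)=v_j$.
\end{proof}

For $v=(v_1,\ldots,v_m)$ put $\Wr(v)=(\de^{i-1}v_j)_{i,j}$ and $\wrd(v)=\det\Wr(v)$. Let $v$ be a basis of an $H$-stable subspace of $R$. Then $\wrd(v)\neq0$, and for $h\in H(S)$ we have
\begin{equation}\label{eq:wronski}
\tau_h(\Wr(v))=\Wr(v)\,C\quad\text{for some }C\in\Gl_m(S).
\end{equation}
If $H=G$, it follows that $\de(\Wr(v))\Wr(v)^{-1}$ has entries in $L^G=K$. In that case $\Wr(v)$ is a fundamental solution matrix of a system over $K$. Moreover, $\wrd(v)$ then generates a non-zero $\de$-ideal of $R$, so it is a unit.

The following lemma rests on the classical observation that translates of an eigenvector of a normal subgroup are again eigenvectors (cf.\ \cite[11.5]{Hum}).

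\begin{lemma}\label{lemma:fractions}
Let $H$ be a normal $\s$-closed subgroup of $G$ and $M=L^H$. Then $M$ is the field of fractions of $R\cap M$.
\end{lemma}
\begin{proof}
Let $a\in M$. The ideal $\idb=\{r\in R\,|\ ra\in R\}$ is non-zero and $H$-stable. It suffices to find a non-zero element of $\idb\cap M$. Choose a non-zero $r\in\idb$, and let $w\neq0$ be the Wronskian determinant of a basis of the $H$-stable space $V(r)\cap\idb$. Expansion along the first row shows that $w\in\idb$. By (\ref{eq:wronski}), every point of $H$ multiplies $w$ by a constant unit.

Write $\tau_Z(w)=\sum_{j=1}^mv_j\otimes c_j$ as in (\ref{eq:coefficients}), and let $\Omega=\wrd(v_1,\ldots,v_m)\in R^\times$. Let $S$ be the tensor product of $m-1$ copies of $k\{G\}$. Let $g_1=1$, and let $g_2,\ldots,g_m\in G(S)$ be the universal points of these copies. With $w_i=\tau_{g_i}(w)=\sum_jv_j\otimes c_j(g_i)$ we have
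\begin{equation}\label{eq:det}
\wrd(w_1,\ldots,w_m)=d\,\Omega,\qquad\text{where }d=\det(c_j(g_i))\in S.
\end{equation}
The first row $(c_j(1))$ is a non-zero vector in $k^m$, and the products $c_{j_2}(g_2)\cdots c_{j_m}(g_m)$ are linearly independent over $k$. So $d\neq0$. Each $w_i$ is a non-zero divisor in $R\otimes S$, being the image of $w$ under an automorphism. As $w_1=w$, we see that
$$z=d\,w_1\cdots w_m\,\Omega^{-1}$$
is a non-zero element of $\idb\otimes S$.

Let $h\in H(S')$ and work over $S\otimes S'$. By normality, $\tau_h(w_i)=\tau_{g_i}\tau_{g_i^{-1}hg_i}(w)=\chi_iw_i$ for some unit $\chi_i$ of $S\otimes S'$. Also $\tau_h(\Omega)=\chi\Omega$ for such a unit $\chi$. Applying $\tau_h$ to (\ref{eq:det}) gives $\chi_1\cdots\chi_md=\chi d$, and therefore $\tau_h(z)=z$. So the coefficients of $z$ with respect to a $k$-basis of $S$ lie in $\idb\cap M$, and one of them is non-zero.
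\end{proof}

A \emph{group $k$-$\s$-scheme} is a representable group valued functor on $k$-$\s$-algebras. As in \cite{DVHW}, a morphism $\pi\colon G\to G'$ of group $k$-$\s$-schemes is the \emph{quotient} $G/H$ if it is trivial on $H$, and every morphism $G\to G''$ that is trivial on $H$ factors uniquely through $\pi$.

\begin{thm}[Second fundamental theorem]
Let $M$ and $H$ correspond under Theorem \ref{thm:main}. Then $M|K$ is a $\s$-Picard-Vessiot extension if and only if $H$ is normal in $G$. In that case $\sgal(M|K)=G/H$.
\end{thm}
\begin{proof}
Let $H$ be normal. The extension $M|K$ is finitely $\s$-generated. By Lemma \ref{lemma:fractions}, it is $\s$-generated by finitely many non-zero elements $r_1,\ldots,r_l\in R\cap M$. By Lemma \ref{lemma:orbit}, the Wronskian matrix of a basis of $V(r_i)$ has entries in $M$ and is a fundamental solution matrix of a system over $K$. The element $r_i$ is a $k$-linear combination of its entries. Since $M^\de=k$, the extension $M|K$ is $\s$-Picard-Vessiot for the direct sum of these systems.

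Conversely, let $M|K$ be $\s$-Picard-Vessiot, and let $Y',R',Z',G'$ be its analogs of $Y,R,Z,G$. Lemma \ref{lemma:finite}, applied to $L$ and to $M$, gives $R'=R\cap M$. For $g\in G(S)$ we have $\tau_g(Y')=Y'\pi(g)$ with a constant matrix $\pi(g)$, so $\tau_g$ restricts to an automorphism of $R'\otimes S$. This defines a morphism $\pi\colon G\to G'$. Its kernel is $H$ by Lemma \ref{lemma:formal} (ii), so $H$ is normal. Since $\mu(\tau_Z(Y'))=1\otimes Y'$, we have $\pi(Z)=Z'$. Thus the dual morphism $\pi^*$ is the inclusion $k\{G'\}\subset k\{G\}$ inside $R\otimes_KR$.

Finally, let $\phi\colon G\to G''$ be trivial on $H$, and let $f\in\phi^*(k\{G''\})$. For $h\in H(S)$, the morphism $\operatorname{id}\otimes\tau_h\colon R\otimes_KR\to R\otimes_KR\otimes S$ sends $Z$ to $Zh$. So it sends $f=f(Z)$ to $f(Zh)=f$. Expanding $f$ in a $K$-basis of the left factor, we find
$$f\in R\otimes_K(R\cap M)=R\otimes_{R'}(R'\otimes_KR')=R\otimes k\{G'\},$$
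by (\ref{eq:torsor}) for $M|K$. As $\de(f)=0$, it follows that $f\in k\{G'\}$. So $\phi=\psi\pi$ for a unique morphism of functors $\psi\colon G'\to G''$. It respects the group laws because $\phi$ and $\pi$ do and $\pi^*\otimes\pi^*$ is injective.
\end{proof}

\end{document}
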